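# The exact share of Goldstone waves in tachyonic preheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** The division of the angular energy between Goldstone waves and global strings is determined exactly at the end of the tachyonic instability of the $O(2)$ hybrid model. The result is proved for the nonlinear field equations in a weak coupling limit, including expansion and the back-reaction on the inflaton. In infinite volume the waves carry one third of the energy at every wave number, whatever the ratio of the couplings and however the string cores are masked. In a periodic box their share is an explicit function of the box size, and it tends to one when the box is smaller than a domain. At this stage of preheating the dominance of direct production is therefore a finite volume effect. The spectrum of the waves is obtained in closed form.

## 1 Introduction

This paper asks how much of the angular energy created by the tachyonic instability consists of Goldstone waves, and how much is bound to global strings. The model is hybrid inflation [1] with a complex matter field, evolved classically from vacuum fluctuations in an expanding background.

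Strings are the traditional source of Goldstone bosons [2]. Borsányi, Patkós and Sexty [3] argued that the instability [4] produces them directly, and that this channel dominates. They measured the equation of state of the angular field on a lattice and extrapolated it back to the instability. About two thirds of the energy was attributed to waves and one third to extended objects.

Large-$N$ treatments [5] describe direct production but contain no strings. The Gaussian theory of the linear stage gives the domain size and the defect density [6]. Present simulations of string networks isolate the radiation by masking the cores [7], and the contamination by the field of the strings is still debated [8]. The analogous decomposition for a quenched Bose gas has been studied numerically [9]. We know of no earlier calculation of the share that is controlled through the nonlinear stage.

We find that the phase of the matter field freezes into that of a universal Gaussian field, while its modulus follows a single nonlinear orbit with a random delay. An exact identity then gives the whole correlation tensor of the Goldstone current. The share of the waves is close to one in a small box, which proves the dominance proposed in [3] in that setting. In infinite volume it is $1/3$. Both statements hold during the roll-down and for a logarithmically long time after it. The subsequent turbulent stage is not treated.

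Several ingredients are known. The split into longitudinal and transverse energy comes from superfluid turbulence [10], and the time delay picture from [11]. Nonlinear functions of a Gaussian field are a standard approximation in phase ordering [12]. Hairer, Lê and Rosati [13] derived the same universal Gaussian field from the parabolic Allen–Cahn equation. The unweighted case of Lemma 1 below is the phase derivative correlation of speckle theory [14].

Section 2 defines the model and the limit. Section 3 states the theorem and derives the spectrum. Section 4 proves the required control of the nonlinear evolution. Section 5 treats finite volume and finite coupling, and Section 6 concludes.

## 2 Choice of the limit and of the initial state

Let $-|m|^2$ and $\lambda$ be the squared mass and the self-coupling of the matter field, and $g$ its coupling to the inflaton, normalized as in [3]. We set $|m|=1$ and measure $\phi$ in units of $v=\sqrt{6/\lambda}$ and $\sigma$ in units of $1/g$. With $\kappa=6g^2/\lambda$, the equations are

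$$
\begin{aligned}
\ddot\phi+3H\dot\phi-a^{-2}\Delta\phi&=(1-\sigma^2-|\phi|^2)\phi,\\
\ddot\sigma+3H\dot\sigma-a^{-2}\Delta\sigma&=-(m_\sigma^2+\kappa|\phi|^2)\sigma .
\end{aligned}\tag{1}
$$

The energy density is

$$
e=\frac{|\dot\phi|^2}{2}+\frac{|\nabla\phi|^2}{2a^2}+\frac{(|\phi|^2-1)^2}{4}+\frac{\sigma^2|\phi|^2}{2}
+\frac{\dot\sigma^2+a^{-2}|\nabla\sigma|^2+m_\sigma^2\sigma^2}{2\kappa}.
$$

Space is a periodic box of comoving side $B$, and $B=\infty$ is allowed. Since the equations are cubic and $e\ge0$, smooth data give global solutions by the standard theory [15] and finite propagation speed.

The inflaton mass and the Hubble rate are both small. We measure them by one parameter $h\to0$ and write $\Lambda=\ln(1/h)$. Let $\sigma_0(t)$ be the homogeneous solution with $\phi=0$ and

$$
m_\sigma=\mu h,\qquad \sigma_0(0)^2=1+m_0^2h^{2/3},\qquad \dot\sigma_0(0)=-u_0h .
$$

The evolution thus starts shortly before the critical point.

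Put $\chi=\sigma-\sigma_0$. Initially $\mathrm{Re}\,\phi$, $\mathrm{Im}\,\phi$, $\chi/\sqrt\kappa$ and their velocities are independent homogeneous Gaussian fields. For $k\le k_{\max}$ the fields have the vacuum spectrum $\epsilon^2/2E_k$ and the velocities have $\epsilon^2E_k/2$, where $\epsilon^2=\lambda/6$. Higher modes are empty. Here $E_k^2=k^2+m_0^2h^{2/3}$ for $\phi$ and $E_k^2=k^2+m_\sigma^2$ for $\chi$. The positive numbers $\kappa,\mu,m_0,u_0,k_{\max}$ are arbitrary and fixed. Brackets denote ensemble averages, and $c,C$ denote positive constants independent of $h$ and $B$.

Let $t_*$ be the first time at which the solution of the linearized equation has $\langle|\phi_{\rm lin}|^2\rangle=1$. Define

$$
W=1-\sigma_0^2,\qquad \omega=\sqrt{W_+},\qquad \Gamma(t)=\int_0^t\omega\,dt',\qquad
\ell^2=2\int_{t_c}^{t_*}\frac{dt}{a^2\omega},\tag{2}
$$

where $W(t_c)=0$. The length $\ell$ is the domain size. We write $\sigma_*=\sigma_0(t_*)$ and $\omega_*=\omega(t_*)$, and make two assumptions.

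* **(A)** The scale factor is non-random, $a(0)=1$, and $H$ is continuous with $0\le H\le Ch$.
* **(B)** One has $c\le ht_*\le C$, $\sigma_0\ge c$ on $[0,t_*]$, and $\beta:=B/\ell\ge c$.

Assumption (A) covers the self-consistent Friedmann equation $H^2=(8\pi v^2/3m_{pl}^2)\langle e\rangle$ when $v/m_{pl}=O(h)$, because $\langle e\rangle$ cannot increase.

Assumption (B) says that the instability ends after the inflaton has covered a finite part of its way to zero. The estimates of Section 4 give $\ln(1/\epsilon)=\Gamma(t_*)+O(\Lambda)$. Its first two conditions therefore hold when $\lambda\to0$ with $h\ln(1/\lambda)$ fixed and not too large.

From $\frac{d}{dt}(a^3\dot\sigma_0)=-m_\sigma^2a^3\sigma_0$ we obtain, for $t\le t_*+\Lambda$,

$$
1\le a\le C,\qquad ch\le\dot W\le Ch .\tag{3}
$$

Hence $c\le\omega_*\le1$, and both $\ell^2$ and $\Gamma(t_*)$ are of order $1/h$. A domain is much larger than a string core and much smaller than the horizon.

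## 3 Goldstone waves and strings from the spinodal instability

***The parts of the angular energy.*** Write $\phi=re^{i\theta}$ and

$$
\mathbf u=w(r)\nabla\theta,\qquad w(r)=r\,b(r).
$$

The mask $b$ may be any bounded Lipschitz function with $b(r)\ge cr$ for $r\le2$. The choice $b=1$ gives the angular part of $e$, which is the quantity studied in [3]. The choice $b=\min(r,2)$ gives the Noether current wherever $r\le2$.

Split $\mathbf u$ into its longitudinal and transverse Fourier parts. In a box we count the zero mode as transverse. The angular energy is $\rho_G=\rho_{\rm kin}+\rho_L+\rho_T$, with

$$
\rho_{\rm kin}=\tfrac12\langle w^2\dot\theta^2\rangle,\qquad \rho_{L,T}=\frac{\langle|\mathbf u_{L,T}|^2\rangle}{2a^2}.
$$

We write $\rho_{L,T}(D)$ for the contribution of a set $D$ of wave vectors.

For the pure phase, $w=1$, the curl of $\mathbf u$ is concentrated on the strings and $\mathbf u_T$ is their Biot–Savart field. The remainder $\mathbf u_L$ is the gradient of a single-valued phase, which can be removed without moving any string. We therefore define the share of the waves as $(\rho_L+\rho_{\rm kin})/\rho_G$. All of the kinetic energy is credited to the waves.

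***The main result.*** Let $(R,\Sigma)$ be the homogeneous orbit which leaves the false vacuum at $\sigma_*$:

$$
R''=(1-\Sigma^2-R^2)R,\qquad \Sigma''=-\kappa R^2\Sigma,\tag{4}
$$

with $Re^{-\omega_*s}\to1$ and $\Sigma\to\sigma_*$ as $s\to-\infty$.

Let $G(\mathbf y)$, with $\mathbf y=\mathbf x/\ell$, be the circular complex Gaussian field of unit variance whose spectrum is proportional to $e^{-k^2\ell^2/2}$. In infinite volume its covariance is $\mathcal C=e^{-y^2/2}$. In a box it is

$$
\mathcal C(\mathbf y)=\prod_{i=1}^3\frac{\vartheta(2\pi y_i/\beta)}{\vartheta(0)},\qquad
\vartheta(x)=\sum_{n\in\mathbb Z}q^{n^2}e^{inx},\qquad q=e^{-2\pi^2/\beta^2}.\tag{5}
$$

Finally, with $L^{(1)}_{n}$ the Laguerre polynomials, set

$$
w_s(I)=w\!\left(R\Big(s+\frac{\ln I}{2\omega_*}\Big)\right),\qquad
c_n=\frac1{\sqrt n}\int_0^\infty w_s(I)L^{(1)}_{n-1}(I)e^{-I}dI .\tag{6}
$$

**Theorem.** *Assume (A) and (B). There is $\gamma>0$ such that the following holds for small $h$, uniformly for $t=t_*+s$ with $|s|\le\gamma\ln(1/h)$.*

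*(i) One has $\rho_{\rm kin}\le Ch^{1/6}\rho_G$. For every $D$, the energies $\rho_L(D)$ and $\rho_T(D)$ differ by at most $Ch^{1/6}\rho_G$ from those of a field with $\ell^2\langle u_i(\ell\mathbf y)u_j(0)\rangle=T_{ij}(\mathbf y)$, where*

$$
T_{ij}=-\frac12\,\partial_i\partial_j\ln\mathcal C\;\sum_{n\ge1}c_n^2\,\mathcal C^{2n}.\tag{7}
$$

*(ii) In infinite volume $|\rho_T(D)-2\rho_L(D)|\le Ch^{1/6}\rho_G$ for every $D$, and the share of the waves is*

$$
\frac{\rho_L+\rho_{\rm kin}}{\rho_G}=\frac13+O(h^{1/6}).\tag{8}
$$

*(iii) In a box the share is $F(\beta)+O(h^{1/6})$, where $F$ is the longitudinal fraction of (7). For fixed $s$, $\sigma_*$ and mask, $F\to1$ as $\beta\to0$ and $F\to1/3$ as $\beta\to\infty$.*

***The correlator of the current.*** Section 4 will show that $\ell\mathbf u$ is close to

$$
\mathbf U=w_s(|G|^2)\,\nabla_y\arg G .
$$

The tensor structure of the correlator of $\mathbf U$ does not depend on the radial profile.

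**Lemma 1.** *Let $G$ be a smooth homogeneous circular Gaussian field of unit variance, with real covariance satisfying $0<\mathcal C<1$ at nonzero separation. Let $|w_s(I)|\le{\rm const}\cdot\sqrt I$. Then $\langle U_i(\mathbf y)U_j(0)\rangle$ is given by (7).*

*Proof.* Put $X=G(\mathbf y)$ and $Y=G(0)$, and denote derivatives of $\mathcal C$ by subscripts. Gaussian regression gives

$$
\partial_iG(\mathbf y)=\mathcal C_i\frac{Y-\mathcal CX}{1-\mathcal C^2}+\xi_i,\qquad
\partial_jG(0)=-\mathcal C_j\frac{X-\mathcal CY}{1-\mathcal C^2}+\xi_j' .
$$

The circular variables $\xi,\xi'$ are independent of $X,Y$, and

$$
\langle\xi_i\bar\xi_j'\rangle=-\mathcal C_{ij}-\frac{\mathcal C\,\mathcal C_i\mathcal C_j}{1-\mathcal C^2}.
$$

Write $X\bar Y=|XY|e^{i\psi}$. At fixed $X,Y$, the mean of $\mathrm{Im}(\bar X\partial_iG(\mathbf y))\,\mathrm{Im}(\bar Y\partial_jG(0))$ is

$$
\frac{\mathcal C_i\mathcal C_j}{(1-\mathcal C^2)^2}|XY|^2\sin^2\psi+\frac12\langle\xi_i\bar\xi'_j\rangle|XY|\cos\psi .\tag{9}
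$$

At fixed moduli, $\psi$ has a density proportional to $e^{\varrho\cos\psi}$ with $\varrho=2\mathcal C|XY|/(1-\mathcal C^2)$. Integration by parts gives $\varrho\langle\sin^2\psi\rangle=\langle\cos\psi\rangle$. The average of (9) over $\psi$ is therefore

$$
\frac12\Big(\frac{\mathcal C_i\mathcal C_j}{\mathcal C}-\mathcal C_{ij}\Big)|XY|\langle\cos\psi\rangle .
$$

With $f(z)=w_s(|z|^2)\,z/|z|^2$ this yields

$$
\langle U_i(\mathbf y)U_j(0)\rangle=-\tfrac12\,\mathcal C\,\partial_i\partial_j\ln\mathcal C\;\langle f(X)\overline{f(Y)}\rangle .
$$

Now expand $f=\sum c_ne_n$, where $e_n(z)=n^{-1/2}zL^{(1)}_{n-1}(|z|^2)$ are orthonormal Hermite polynomials of degree $2n-1$. Mehler's formula $\langle e_n(X)\overline{e_m(Y)}\rangle=\delta_{nm}\mathcal C^{2n-1}$ gives (7). ∎

***The spectrum.*** In infinite volume $-\partial_i\partial_j\ln\mathcal C=\delta_{ij}$. The Fourier transform of (7) is then $\delta_{ij}S(p)$, where $p=k\ell$ and

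$$
S(p)=\frac12\sum_{n\ge1}c_n^2\Big(\frac\pi n\Big)^{3/2}e^{-p^2/4n}.\tag{10}
$$

Every wave vector has one longitudinal and two transverse polarizations, and all three carry the same power. Thus (i) implies (ii).

The mask can be removed after the limit $h\to0$. Take $w=\min(r/r_0,1)$ and let $r_0\to0$. We show below that $R>0$, so $w_s\to1$. Since $L^{(1)}_{n-1}=\sum_{j<n}L_j$, it follows that $c_n\to n^{-1/2}$.

The limit may be taken inside (10), because $|w_s|\le1$ implies $c_n^2\le C(1+\ln n)$. To see this, use $|L^{(1)}_{n-1}|\le ne^{I/2}$ for $I<1/n$, and the Cauchy–Schwarz inequality with weight $Ie^{-I}$ elsewhere. For the pure phase field $v\theta$, in physical units, we obtain

$$
\frac{d\rho_L}{d\ln k}=\frac12\frac{d\rho_T}{d\ln k}
=\frac{v^2}{a^2\ell^2}\,\frac{p^3}{8\sqrt\pi}\sum_{n\ge1}n^{-5/2}e^{-p^2/4n}.\tag{11}
$$

The ratio $1:2$ thus persists when the transverse part is exactly the field of the strings.

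The zeros of $G$ have length $n_s=1/(\pi a^2\ell^2)$ per unit physical volume [16]. For $p\gg1$ the sum in (11) behaves as $4\sqrt\pi/p^3$. Then $d\rho_T/d\ln k\to\pi v^2n_s$, which reproduces the logarithmic string tension, and the waves have a scale-invariant tail of half this height. Dividing (11) by the frequency $k/a$ and integrating gives their number density,

$$
n_G=\frac{\zeta(3/2)}{4\sqrt\pi}\,\frac{v^2}{a\ell}.
$$

***The equation of state.*** The angular pressure is $p_G=\rho_{\rm kin}-\frac13(\rho_L+\rho_T)$. Part (i) gives $p_G/\rho_G\to-1/3$ in every volume. A mixture of radiation and pressureless objects has $0\le p/\rho\le1/3$. In the present limit that mixture, which underlies the estimate of [3], cannot be continued back to the instability.

## 4 On the freezing of the phase in the nonlinear evolution

This section proves part (i). We divide the evolution at $t_A=t_*+s_A$, where $s_A=-M\Lambda$ and the large constant $M$ is fixed below.

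***The homogeneous orbit.*** Conservation of energy in (4) reads

$$
R'^2+\Sigma'^2/\kappa=R^2\left(1-\Sigma^2-R^2/2\right).\tag{12}
$$

Thus $|R'|\le|R|$, so $R$ never vanishes. Also $\Sigma^2+R^2/2\le1$, so the orbit is bounded. For complex $z$ define

$$
\mathcal V(z)=\big(R(\tau)\,z/|z|,\ \Sigma(\tau)-\sigma_*\big),\qquad \tau=\omega_*^{-1}\ln|z| .
$$

By the analytic unstable manifold theorem, $R$ is an odd and $\Sigma$ an even analytic function of $e^{\omega_*\tau}$ near zero. Hence $\mathcal V$ is smooth and $\mathcal V(z)=(z,0)+O(|z|^2)$. Because the orbit is bounded, $\mathcal V$ and $|z|\,\partial\mathcal V/\partial|z|$ are bounded together with all their derivatives.

***The linear modes.***

**Lemma 2.** *One has $\epsilon e^{\Gamma(t_*)}\le h^{-C}$. The field $G$ can be constructed, jointly homogeneous with the initial data, so that*

$$
\phi_{\rm lin}(\ell\mathbf y,t_A)-e^{\omega_*s_A}G,\qquad
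\dot\phi_{\rm lin}(\ell\mathbf y,t_A)-\omega_*e^{\omega_*s_A}G\tag{13}
$$

*and each of their $y$-derivatives have root mean square $O(h^{1/3}e^{\omega_*s_A})$.*

*Proof.* A mode obeys $\ddot f+3H\dot f=W_kf$ with $W_k=W-k^2/a^2$.

*Short waves.* Put $\nu_k^2=|W_k|+h^2$. The quantity $(|\dot f|^2+\nu_k^2|f|^2)^{1/2}$ grows at a rate at most $\sqrt{(W_k)_+}+h+|\dot\nu_k|/\nu_k$. The last term integrates to $O(\Lambda)$, since $W_k$ is increasing. For $k>h^{1/3}$ we have $\omega-\sqrt{(W_k)_+}\ge ch^{2/3}$ on $[t_*/2,t_*]$. At times $t\in[t_A,t_*]$ these modes have therefore been amplified by at most

$$
h^{-C}\exp\big(\Gamma(t)-ch^{-1/3}\big).\tag{14}
$$

*Long waves near the critical point.* For $k\le h^{1/3}$ put $\delta=k^2h^{-2/3}$. Define $t_1$ by $W(t_1)=N_0h^{2/3}$, with $N_0$ a large constant. Use the time $h^{1/3}t$ and the variables $(f,h^{-1/3}\dot f)$. The interval $[0,t_1]$ then has bounded length, and the equation has bounded coefficients which are Lipschitz in $\delta$. The covariance matrix of these variables at $t_1$ is thus comparable to $\epsilon^2h^{-1/3}$ times the unit matrix. It differs from its value at $k=0$ by a relative amount $O(\delta)$.

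*Long waves after $t_1$.* Expand in the two solutions with $f(t_1)=1$ and $\dot f(t_1)=\omega(t_1)/2$ or $2\omega(t_1)$. For either of them, $\alpha_k=\dot f_k/f_k$ and $d=\alpha_k-\alpha_0$ satisfy

$$
\dot\alpha_k=\omega^2-k^2/a^2-3H\alpha_k-\alpha_k^2,\qquad
\dot d=-k^2/a^2-(3H+\alpha_k+\alpha_0)\,d .\tag{15}
$$

By (3), $\dot\omega$ is of order $h/\omega$. For large $N_0$ the ratios $\dot\omega/\omega^2$, $k^2/\omega^2$ and $H/\omega$ are all small. The following bounds hold at $t_1$, and (15) shows in turn that none of them can be crossed:

$$
\frac\omega2\le\alpha_k\le2\omega,\qquad
|\alpha_k-\omega|\le C\Big(\frac h{\omega^2}+\frac{k^2}\omega\Big),\qquad
|d|\le\frac{2k^2}\omega .\tag{16}
$$

Divide the second equation in (15) by $2\omega$ and integrate. The term with $\dot d$ is $O(\delta)$, by an integration by parts. Using $dt\le C\omega\,d\omega/h$, the error made in replacing $3H+\alpha_k+\alpha_0$ by $2\omega$ is at most

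$$
C\int_{\omega(t_1)}^{1}\Big(\frac{k^2}{\omega^3}+\frac{k^4}{h\omega^2}\Big)d\omega\le C\delta .
$$

The interval $[t_c,t_1]$ contributes $O(h^{-2/3})$ to $\ell^2$. Hence $\ln(f_k/f_0)=-k^2\ell^2/4+O(\delta)$ at $t_*$. The middle bound in (16) also gives $\ln f_0=\Gamma+O(\Lambda)$. The power spectrum at $t_*$ is therefore

$$
P_k=P_0\,e^{-k^2\ell^2/2+O(\delta)},\qquad P_0=\epsilon^2e^{2\Gamma(t_*)+O(\Lambda)} .\tag{17}
$$

*Construction of $G$.* The variance at $t_*$ is one, so (17) gives the first claim. By (14), the short waves are then smaller than any power of $h$.

For $k\le h^{1/3}$, multiply each mode of $\phi_{\rm lin}(t_*)$ by the positive factor which gives it the variance required for $G$. For larger $k$ add independent modes, whose total weight is exponentially small. By (17) the factor is $1+O(h^{1/3}+\delta)$, and $\delta\le Ch^{1/3}k^2\ell^2$. Finally, (16) gives $\alpha_k=\omega_*+O(h\Lambda+k^2)$ on $[t_A,t_*]$, which proves the estimate for (13). ∎

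The energy of each linear inflaton mode cannot increase. Thus $\chi_{\rm lin}$ has root mean square at most $\epsilon h^{-C}\le e^{-c/h}$, and the same holds for its derivatives.

***A local energy inequality.*** For $Z=(\phi,\chi)$, the equations (1) become

$$
\ddot Z+3H\dot Z-a^{-2}\Delta Z={\rm diag}(W,-m_\sigma^2)\,Z+\mathcal N,\tag{18}
$$

$$
\mathcal N(Z)=-\big((2\sigma_0\chi+\chi^2+|\phi|^2)\phi,\ \kappa(\sigma_0+\chi)|\phi|^2\big).
$$

We work on the shrinking balls $|\mathbf x|\le\ell+t_*+\Lambda-t$, extending the fields periodically if $B<\infty$. Let $\|\cdot\|$ be an $H^4$ norm on these balls, with any constant positive weights on the derivatives. Set

$$
\mathcal E[Z]^2=\|\dot Z\|^2+a^{-2}\|\nabla Z\|^2+\nu^2\|Z\|^2,\qquad \nu^2=|W|+(1+\mu^2)h^2 .
$$

Friction, redshift and the boundary flux can only lower $\mathcal E$. For an arbitrary source $\mathcal N$ in (18) we therefore have

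$$
\dot{\mathcal E}\le(\nu+|\dot\nu|/\nu)\,\mathcal E+\|\mathcal N\| .\tag{19}
$$

Over any time interval, the rate in (19) integrates to the increment of $\Gamma$ plus $O(\Lambda)$.

Let $\Omega$ be the event on which the following three bounds hold.

* With unit weights, $\mathcal E[Z](0)\le\epsilon h^{-C}$.
* $G$ and its first six derivatives are at most $\Lambda$ on $|\mathbf y|\le2$.
* The fields (13), $\chi_{\rm lin}(t_A)$ and $\dot\chi_{\rm lin}(t_A)$ have $H^5$ norms in $\mathbf y$ at most $\Lambda h^{1/3}e^{\omega_*s_A}$ on $|\mathbf y|\le2$.

In each case a norm of a Gaussian field is allowed at least $c\Lambda$ times its root mean square. By Gaussian concentration, $\Omega$ fails with probability at most $Ce^{-c\Lambda^2}$.

***The evolution before $t_A$.*** Use unit weights and work on $\Omega$. As long as $\mathcal E\le h^3$, the algebra property of $H^4$ gives $\|\mathcal N\|\le Ch^{-2}\mathcal E^2\le Ch\,\mathcal E$. Then (19) and Lemma 2 imply

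$$
\mathcal E[Z](t)\le h^{-C}e^{\Gamma(t)-\Gamma(t_*)}\le h^{M\omega_*-C},
$$

with $C$ independent of $M$. For large $M$ this closes the bootstrap. Applying (19) to $Z-Z_{\rm lin}$ gives

$$
\mathcal E[Z-Z_{\rm lin}](t_A)\le h^{-C}e^{2\omega_*s_A}.
$$

Passing from $\mathbf x$ to $\mathbf y$ costs a fixed power of $h$. We fix $M$ so large that this error is below $he^{\omega_*s_A}$ in the variable $\mathbf y$, and that $\Lambda e^{\omega_*s_A}\le h^2$.

***The evolution after $t_A$.*** Compare $Z$ with $V=\mathcal V(e^{\omega_*s}G(\mathbf y))$, which follows the orbit (4) at each point. For $s\le\gamma\Lambda$, with $\gamma<1/100$, the balls have radius between 1 and 2 in $\mathbf y$. We now use the norm

$$
\|Z\|^2=\sum_{|\alpha|\le4}K^{-2|\alpha|}\int|\partial_y^\alpha Z|^2d^3y,\qquad K=h^{-2\gamma}.
$$

Since $\Lambda e^{\omega_*s}\le K$, the chain rule gives on $\Omega$, for $|\alpha|\le6$,

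$$
K^{-|\alpha|}\big(|\partial_y^\alpha V|+|\partial_y^\alpha\dot V|\big)\le C\,\mathfrak m(s),\qquad
\mathfrak m(s)=\min(1,\Lambda e^{\omega_*s}).
$$

The function $V$ fails to solve (18) because of the friction, the Laplacian, the inflaton mass and the drift of $\sigma_0$. Together these terms have norm at most $Ch\Lambda K^2\mathfrak m\le h^{1/3}e^{\omega_*s}$.

For $Y=Z-V$, the Leibniz rule and $\|Y\|_{H^4}\le K^4\|Y\|$ give

$$
\|\mathcal N(V+Y)-\mathcal N(V)\|\le C\mathfrak m\|Y\|+CK^{12}\big(\|Y\|^2+\|Y\|^3\big).
$$

As long as $\mathcal E=\mathcal E[Y]\le h^{1/4}$, inequality (19) therefore becomes

$$
\dot{\mathcal E}\le\big(\omega_*+C\mathfrak m+CK^{12}h^{1/4}\big)\mathcal E+h^{1/3}e^{\omega_*s}.
$$

The initial value is $\mathcal E(t_A)\le C\Lambda h^{1/3}e^{\omega_*s_A}$, and $\int^s\mathfrak m\le C(\ln\Lambda+s_+)$. Gronwall's inequality yields

$$
\mathcal E\le h^{1/3}\Lambda^Ce^{\omega_*s+Cs_+}\le h^{1/3-C\gamma},
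$$

with $C$ independent of $\gamma$. For small $\gamma$ this closes the bootstrap. By Sobolev's inequality, on $\Omega$ and for $|\mathbf y|\le1$,

$$
\|\phi-\Phi\|_{C^2}+\|\dot\phi-\dot\Phi\|_{C^2}\le\eta:=h^{3/10},\qquad
\Phi=R\Big(s+\frac{\ln|G|}{\omega_*}\Big)\frac G{|G|}.\tag{20}
$$

***The gradient energy.*** We write $\lesssim$ for an inequality up to a factor $h^{-C\gamma}$, with $C$ independent of $\gamma$. On $\Omega$ and for $|s|\le\gamma\Lambda$, the properties of the orbit give

$$
|G|\lesssim|\Phi|\lesssim|G|,\qquad |\nabla_y\Phi|+|\Delta_y\Phi|\lesssim1,\qquad |\dot\Phi|\le|\Phi| .
$$

We have $\ell\mathbf u=b(r)\,\mathrm{Im}(e^{-i\theta}\nabla_y\phi)$, and $\mathbf U$ is the same expression in $\Phi$. The two phase factors differ by at most $2\min(1,\eta/|\Phi|)$. Hence

$$
|\ell\mathbf u-\mathbf U|\lesssim\eta+\min(1,\eta/|G|).
$$

The variable $|G|^2$ is exponentially distributed, so the mean square of the right-hand side is $O(\eta^2\Lambda)$.

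Outside $\Omega$ we use $|\mathbf u|^2+w^2\dot\theta^2\le Ce$. The energy in $|\mathbf x|\le\ell$ is at most the initial energy in the base of its backward light cone, whose root mean square is at most $h^{-C}$. Also $\langle|\mathbf U|^4\rangle\lesssim1$. By the Cauchy–Schwarz inequality, the complement of $\Omega$ contributes less than any power of $h$.

By homogeneity, averaging over the ball does not change ensemble averages. We conclude that

$$
\langle|\ell\mathbf u-\mathbf U|^2\rangle\lesssim\eta^2,\qquad 1\lesssim\langle|\mathbf U|^2\rangle\lesssim1 .\tag{21}
$$

The lower bound comes from the region $1\le|G|\le2$, using $b\ge cr$ and the independence of $G$ and $\nabla G$ at one point.

Projection on a polarization and on a set $D$ cannot increase a mean square. For small $\gamma$, (21) and Lemma 1 thus give the spectral statement of (i).

***The kinetic energy.*** The charge density $J=r^2\dot\theta$ obeys the exact equation

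$$
\partial_t(a^3J)=a\,\ell^{-2}\,\mathrm{Im}(\bar\phi\,\Delta_y\phi).\tag{22}
$$

On $\Omega$ we have $|J(t_A)|\le h^2$, so (20) gives $|J|\lesssim h(|G|+\eta)$. There are two cases.

* Where $|\Phi|\ge2\eta$, it follows that $|r\dot\theta|=|J|/r\lesssim h$.
* The case $|\Phi|<2\eta$ has probability $\lesssim\eta^2$, and there $|r\dot\theta|\le|\dot\phi|\le3\eta$.

The complement of $\Omega$ is negligible as before. Therefore $\rho_{\rm kin}\lesssim h^2+\eta^4\lesssim h^{6/5}$, while $h\lesssim\rho_G$ by (21). For small $\gamma$ the ratio is $O(h^{1/6})$. This proves (i), and with it (ii). ∎

Equation (22) also displays the role of the domains. Inserting (20), we find on $\Omega$, up to an error $\lesssim\eta$,

$$
a^2\ell^2J=\nabla_y\cdot\big[Q(s+\omega_*^{-1}\ln|G|)\,\nabla_y\arg G\big],\qquad Q(s)=\int_{-\infty}^sR^2ds' .
$$

The part in which the gradient acts on $Q$ is of leading order. It is lost if $r$ is replaced by its spatial average, an approximation which was found numerically to fail in [3].

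## 5 Finite volume and finite coupling

***The dependence on the box.*** It remains to prove the two limits in (iii). Define

$$
\Psi(x)=\sum_nc_n^2x^{2n}\Big/\sum_nc_n^2 .
$$

This function is increasing on $[0,1]$, is independent of $\beta$, and tends to 1 as $x\to1$.

By (5), the tensor (7) is diagonal. Put $x_1=2\pi y_1/\beta$. Jacobi's product formula gives

$$
-(\ln\vartheta)''(x)=2\sum_{j\ge1}\frac{(-1)^{j-1}jq^j}{1-q^{2j}}\cos jx .
$$

It follows that

$$
\frac{T_{11}(\mathbf y)}{T_{11}(0)}=\Psi(\mathcal C)\,\frac{\cos x_1+\mathcal R(x_1)}{1+\mathcal R(0)},
$$

where $\mathcal R$ collects the terms with $j\ge2$. For $q\le0.01$ we have $|\mathcal R|\le(1-q)^{-2}-1\le2.1q$, $\mathcal R(0)<0$, and $\mathcal C\ge(1-4q)^3\ge1-12q$.

The longitudinal power at the six shortest nonzero wave vectors contributes to $F$ twice the box average of $T_{11}\cos x_1/T_{11}(0)$. All other contributions are non-negative. Hence

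$$
F(\beta)\ge\Psi(1-12q)-3q\qquad\text{for }\beta\le2,\tag{23}
$$

and $F\to1$ as $\beta\to0$.

As $\beta\to\infty$, the tensor (7) converges pointwise to its infinite volume form. By Lévy's continuity theorem the spectral measures converge weakly. The limit (10) has no atom at $p=0$, which is the only discontinuity of the longitudinal projector. Hence $F\to1/3$. This completes the proof of the theorem. ∎

The crossover is easily evaluated for the Noether current in the linear stage, where only $c_1$ survives. With $A_j(m)=\sum_n(2n-m)^jq^{n^2+(m-n)^2}$, one finds

$$
F=\frac{\sum_{\mathbf m\ne0}(m_1^2/\mathbf m^2)\,A_2(m_1)A_0(m_2)A_0(m_3)}{\sum_{\mathbf m}A_2(m_1)A_0(m_2)A_0(m_3)} .
$$

The first few terms give $F=0.61$ at $q=0.1$ ($\beta=2.9$) and $F=0.44$ at $q=0.2$ ($\beta=3.5$). The waves lose their majority when the box is about three domain sizes wide.

***Realistic parameters.*** The rest of this section consists of estimates for the linear stage, and is not part of the theorem.

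The run of [3] with $g=0.1$ has $H\approx1.0\times10^{-3}$ and $m_\sigma\approx6.8\times10^{-4}$. Thus $\dot W\approx2m_\sigma^2/3H\approx3\times10^{-4}$. Its instability ends at $t\approx70$, when the inflaton has barely moved, so the run lies outside the scaling (B).

For these numbers (2) gives $\Gamma\approx7$ and $\ell\approx44$, whereas $B=64$. Then $\beta\approx1.5$ and $q\sim10^{-4}$. This places the run far on the small box side of the crossover, where (23) predicts dominance of the waves.

In infinite volume, Lemma 1 shows how small the correction due to finite amplification is. For isotropic $\mathcal C$, contract (7) with the longitudinal projector, whose kernel is $\frac13\delta_{ij}\delta^3(\mathbf y)+(\delta_{ij}-3\hat y_i\hat y_j)/4\pi y^3$. This gives

$$
F=\frac13+\frac{2}{3|\mathcal C''(0)|}\int_0^\infty\Psi(\mathcal C)\,\frac d{dy}\Big(\frac{(\ln\mathcal C)'}{y}\Big)dy .\tag{24}
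$$

Take a linear ramp starting from the adiabatic vacuum, in units with $W=t$, and keep only the amplified modes. Their Airy spectrum [6] behaves as

$$
\exp\Big[\tfrac43(t-k^2)^{3/2}\Big]\propto\exp\Big[-2\sqrt t\,k^2+\frac{k^4}{2\sqrt t}+\dots\Big].
$$

To first order in $1/\Gamma$ this gives $\ln\mathcal C=-x+x^2/12\Gamma$, with $x$ proportional to $y^2$.

For $b=1$ in the linear stage, $\Psi=\mathcal C\langle\cos\psi\rangle=\frac\pi4\,\mathcal C^2\,{}_2F_1(\frac12,\frac12;2;\mathcal C^2)$ [12]. Termwise integration gives $\int_0^1\Psi\,d\mathcal C/\mathcal C=2-\pi/2$. Equation (24) then yields

$$
F\simeq\frac13+\frac{4-\pi}{18\,\Gamma},
$$

which is $0.34$ for $\Gamma=7$.

## 6 Conclusions

We have determined the wave and string content of the angular field at the end of the tachyonic instability, for the nonlinear hybrid model at weak coupling. The share of the waves, previously estimated by extrapolating lattice data, follows from (7) for all box sizes in (B). It is close to one when the box is smaller than a domain. In infinite volume it is one third at every wave number, and the spectrum of the pure phase is the universal function (11). The number $1/3$ is independent of the radial dynamics because the correlator of the current is always proportional to the Hessian of $\ln\mathcal C$.

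The theorem concerns classical fields under the scaling (A) and (B), up to a time $\gamma\ln(1/h)$ after the instability. By (21), the angular energy in this window is a vanishing fraction of the vacuum energy. In this limit the instability itself therefore cannot supply a large Goldstone component such as the one measured at later times in [3]. That component would have to come from the subsequent break-up of the radial oscillations. Its size, and the late decoupling of its soft modes, are not settled here.
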